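\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\weak}{\rightsquigarrow}
\newcommand{\ms}[1]{\|#1\|_{\Omega}}
\DeclareMathOperator{\cum}{cum}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

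\begin{document}

\title[Partial sums of locally stationary functional time series]{A short proof of a limit theorem for partial sums of locally stationary functional time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of B\"ucher, Dette and Heinrichs on the joint weak convergence of the partial sum processes of a locally stationary functional time series and of its lagged products. The theorem as stated is derived from a single identity for inner products, which also reveals that its assumptions force the limit to be zero. A more general theorem, with non-trivial Gaussian limits, is therefore established as well, again by a short argument. It involves a trace condition that holds both under the original assumptions and under exponential strong mixing. A Gaussian example shows that this condition cannot be omitted.
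\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Much of the inference for functional time series rests on central limit theorems in Hilbert spaces (see the monographs \citealp{Bos00} and \citealp{HorKok12}). For stationary series, \citet{PanTav13} obtain such a theorem from summable cumulant kernels and autocovariance operators that are summable in nuclear norm, while \citet{ShaTewWen16} treat the partial sum process under near epoch dependence. Models whose distribution changes gradually are covered by the notion of local stationarity; see \citet{Vog12} for vectors and \citet{DelEic18} for curves.

In order to test for second-order stationarity, \citet{BDH} consider the partial sums of a locally stationary functional time series together with those of its lagged products. Their main theorem (Theorem~3.4; we use the numbering of the arXiv version) asserts joint weak convergence to a Gaussian limit under cumulant conditions. Its proof, in their Appendix~C, is carried out jointly with a multiplier bootstrap. It includes a direct check that the limiting covariance is positive and nuclear, separate limit computations for covariances and for norms, and a summation over indecomposable partitions. More recently, \citet{HeiRod26} prove a functional central limit theorem in Banach spaces by blocking and maximal inequalities. They assume a representation in terms of independent innovations and an entropy bound, so their result concerns a different class of processes.

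The present paper proves the theorem of \citet{BDH}, exactly as stated, in about half a page. The argument compares two instances of their assumption (A3)(iv), which is imposed uniformly over all integer lags, and shows that the approximating stationary processes must be deterministic. This is surely not intended, and one would like to impose (A3)(iv) only for the lags that enter the statistic. With that change alone, however, the theorem becomes false. We give a counterexample, identify the missing hypothesis as an identity between traces, and prove a general theorem that contains the original one and has non-trivial limits. The bootstrap is not considered here.

The proof of the general theorem keeps two ideas from the original. Projections are treated by the method of cumulants \citep{Bri81}, and tightness comes from a comparison of traces (see also \citealp{CerHor17}). The simplification has two sources. First, one application of dominated convergence gives all covariances, their positivity and the limit of the expected squared norm. Second, indecomposable partitions are replaced by an induction that needs only the two-factor case of the formula of \citet{LeoShi59}. Assumptions (A3)(i) and (A3)(ii) and the weights in the summability condition are never used.

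Section~\ref{sec:math} fixes the notation, and Section~\ref{sec:main} states the two limit theorems. The counterexample is described in Section~\ref{sec:example}, and the proofs are given in Section~\ref{sec:proofs}.

\section{Mathematical Preliminaries}\label{sec:math}

\subsection{Random elements in $L^2$-spaces}

The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to the $L^2$-space containing their arguments, and $\ms{Z}=(\ex\|Z\|^2)^{1/2}$. We write $(f\otimes g)(x,y)=f(x)g(y)$ and identify a square integrable kernel with its integral operator. Random elements are taken to be jointly measurable. If $Y$ and $Z$ are centred and square integrable, then $\ex[Y\otimes Z]$ is nuclear and
\[
\tr\ex[Y\otimes Z]=\ex\langle Y,Z\rangle=\int\cov\{Y(x),Z(x)\}\diff x .
\]
Every symmetric non-negative operator with finite trace is the covariance operator of a centred Gaussian variable. Weak convergence is denoted by $\weak$.

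For real random variables all of whose subproducts are integrable, the joint cumulant is
\begin{equation}\label{eq:defcum}
\cum(Z_1,\dots,Z_n)=\partial_{s_1}\cdots\partial_{s_n}\log\ex\prod_{i=1}^n(1+s_iZ_i)\Big|_{s=0}.
\end{equation}
For random elements of $L^2([0,1])$ whose norms have all moments, $\cum(X_1,\dots,X_n)$ is the function $\tau\mapsto\cum(X_1(\tau_1),\dots,X_n(\tau_n))$ in $L^2([0,1]^n)$.

\subsection{Locally stationary functional time series}

An array $\{X_{t,T}:t\in\Z,\,T\in\N\}$ in $L^2([0,1])$ is \emph{locally stationary of order $\rho$} if there are strictly stationary series $(X_t^{(w)})_{t\in\Z}$, $w\in[0,1]$, such that
\begin{equation}\label{eq:ls}
\|X_{t,T}-X_t^{(w)}\|\le\big(|t/T-w|+1/T\big)P_{t,T}^{(w)},\qquad 1\le t\le T,
\end{equation}
with real random variables satisfying $\sup_{t,T,w}\ex|P_{t,T}^{(w)}|^\rho<\infty$.

\subsection{Further Notation}

Fix a maximal lag $H\in\N_0$. Let $S$ be the disjoint union of $[0,1]$ and $H+1$ copies of $[0,1]^2$, and let
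\[
\Hc=L^2([0,1]\times S)=L^2([0,1]^2)\times\{L^2([0,1]^3)\}^{H+1}.
\]
The observations and their lagged products form the $L^2(S)$-valued variables
\begin{align*}
V_{t,T}&=\big(X_{t,T},\,(\ind(t+h\le T)\,X_{t,T}\otimes X_{t+h,T})_{h=0}^H\big),\qquad 1\le t\le T,\\
V_t^{(w)}&=\big(X_t^{(w)},\,(X_t^{(w)}\otimes X_{t+h}^{(w)})_{h=0}^H\big).
\end{align*}
Put $\xi_{t,T}=V_{t,T}-\ex V_{t,T}$, $\xi_t^{(w)}=V_t^{(w)}-\ex V_t^{(w)}$ and $c_k(w)=\ex[\xi_0^{(w)}\otimes\xi_k^{(w)}]$.

\section{Weak convergence of the partial sum processes}\label{sec:main}

\subsection{The theorem of B\"ucher, Dette and Heinrichs}\label{subsec:bdh}

We study the $\Hc$-valued variable
\[
\Bb_T(u,x)=\frac1{\sqrt T}\sum_{t=1}^{\lfloor uT\rfloor}\xi_{t,T}(x),\qquad u\in[0,1],\ x\in S,
\]
and the operator $C_\Bb$ on $\Hc$ with kernel
\begin{equation}\label{eq:r}
r\big((u,x),(v,y)\big)=\sum_{k\in\Z}\int_0^{u\wedge v}c_k(w)(x,y)\diff w .
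\end{equation}
In the notation of \citet{BDH}, $\Bb_T=(\tilde B_T,\tilde B_{T,0},\dots,\tilde B_{T,H})$, and restricting $x$ and $y$ to the components of $S$ turns $r$ into their kernels $r^{(m)}$, $r_h^{(m,c)}$ and $r_{h,h'}^{(c)}$. Their assumptions are as follows.

\begin{condition}[The original assumptions]\label{cond:A}~
\begin{enumerate}
\item[(A1)] \textbf{Local Stationarity.} The array $(X_{t,T})$ is locally stationary of order $4$.
\item[(A2)] \textbf{Moments.} For each $p\in\N$, $\ex\|X_{t,T}\|^p$ and $\ex\|X_0^{(w)}\|^p$ are bounded in $t,T,w$.
\item[(A3)] \textbf{Cumulants.} For each $j\in\N$,
\begin{equation}\label{eq:sumcum}
\sup_{T\in\N,\,t_j\in\Z}\ \sum_{t_1,\dots,t_{j-1}\in\Z}\|\cum(X_{t_1,T},\dots,X_{t_j,T})\|<\infty .
\end{equation}
Moreover, for $j=2,3,4$ there is a function $\eta_j$ on $\Z^{j-1}$ with $\sum_d(1+|d|_1)\eta_j(d)<\infty$ such that, for all $T$, all $1\le t_1,\dots,t_j\le T$ and $d=(t_2-t_1,\dots,t_j-t_1)$,
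\begin{enumerate}
\item[(i)] $\|\cum(X_{t_1,T}-X_{t_1}^{(t_1/T)},Z_2,\dots,Z_j)\|\le\eta_j(d)/T$,
\item[(ii)] $\|\cum(X_{t_1}^{(u_1)}-X_{t_1}^{(v)},Z_2,\dots,Z_j)\|\le|u_1-v|\,\eta_j(d)$,
\item[(iii)] $\|\cum(X_{t_1,T},\dots,X_{t_j,T})\|\le\eta_j(d)$,
\item[(iv)] $\int_{[0,1]^2}|\cov\{Y_1(\tau),Y_2(\tau)\}|\diff\tau\le\eta_2(t_2-t_1)$.
\end{enumerate}
Here $v,u_i\in[0,1]$ and $h_1,h_2\in\Z$ are arbitrary, $Z_i$ is either $X_{t_i,T}$ or $X_{t_i}^{(u_i)}$, and $Y_i(\tau)$ is either $X_{t_i,T}(\tau_1)$ or $X_{t_i,T}(\tau_1)X_{t_i+h_i,T}(\tau_2)$.
\end{enumerate}
\end{condition}

\begin{theorem}[B\"ucher, Dette and Heinrichs]\label{theo:bdh}
Under \textup{(A1)--(A3)}, the series and integrals in \eqref{eq:r} converge absolutely in $L^2$, and $\Bb_T\weak\Bb$ in $\Hc$, where $\Bb$ is centred Gaussian with covariance operator $C_\Bb$.
\end{theorem}

We deduce the theorem from the following sharper statement, proven in Section~\ref{subsec:proofbdh}.

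\begin{proposition}\label{prop:deg}
Under \textup{(A1)--(A3)}, every $X_0^{(w)}$ is almost surely constant, and $\ms{\Bb_T}=O(T^{-1/2})$.
\end{proposition}

\subsection{A general version with non-trivial limits}\label{subsec:gen}

By Proposition~\ref{prop:deg}, Condition~\ref{cond:A} excludes even non-constant i.i.d.\ sequences. We therefore replace (A3) by weaker assumptions.

\begin{condition}[Weaker assumptions on the serial dependence]\label{cond:C}~
\begin{enumerate}
\item[(C1)] \textbf{Cumulants.} The bounds \eqref{eq:sumcum} and (iii) hold, with summable $\eta_2,\eta_3,\eta_4$.
\item[(C2)] \textbf{Inner Products.} There is a summable function $\eta$ on $\Z$ such that $|\ex\langle\xi_{s,T},\xi_{t,T}\rangle|\le\eta(t-s)$ whenever $1\le s,t\le T$.
\item[(C3)] \textbf{Traces.} For almost every $w$, $\ \tr\sum_kc_k(w)=\sum_k\tr c_k(w)$.
\end{enumerate}
\end{condition}

We will see that both sides of (C3) are well defined under the other assumptions.

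\begin{theorem}\label{theo:gen}
The conclusions of Theorem~\ref{theo:bdh} hold under \textup{(A1)}, \textup{(A2)} and \textup{(C1)--(C3)}.
\end{theorem}

This result contains Theorem~\ref{theo:bdh}. Indeed, (C1) is part of (A3), (C2) follows from (iv) with $0\le h_1=h_2\le H$, and (C3) follows from Proposition~\ref{prop:deg}. It also covers, for instance, $X_{t,T}=\sigma(t/T)\varepsilon_t$ with $\sigma$ Lipschitz and $\varepsilon_t$ i.i.d.\ with all moments.

\begin{remark}\label{rem:suff}
Assume (A1), (A2) and (C1). Then (C3) holds in two standard situations.

(a) It holds if the nuclear norms of the $c_k(w)$ are summable in $k$, because the trace is continuous in that norm. This is the type of assumption made by \citet{PanTav13}.

(b) Suppose that the strong mixing coefficients of all series $(X_{t,T})_t$ and $(X_t^{(w)})_t$ are bounded by $\alpha(k)$, where $\sum_k\alpha(k)^{1/2}<\infty$. This includes the exponential mixing considered in Section~3.3 of \citet{BDH}. By Lemma~2.2 of \citet{DehPhi82}, centred Hilbert space valued variables $Y,Z$ whose $\sigma$-fields have mixing coefficient $\alpha$ satisfy
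\[
|\ex\langle Y,Z\rangle|\le C\alpha^{1/2}(\ex\|Y\|^4\,\ex\|Z\|^4)^{1/4}
\]
with an absolute constant $C$. This gives (C2). If $Q_n$ projects onto the first $n$ vectors of an orthonormal basis of $L^2(S)$, it also gives a summable bound, uniform in $n$, for the terms on the right of
\[
\tr\Big(Q_n\sum_kc_k(w)\Big)=\sum_k\ex\langle Q_n\xi_0^{(w)},\xi_k^{(w)}\rangle .
\]
Letting $n\to\infty$ yields (C3).
\end{remark}

\section{A stationary Gaussian counterexample}\label{sec:example}

We now show that (C3) cannot be dropped. The idea is to split white noise into spectral components that vanish at frequency zero, and to spread each component over many orthogonal directions. For $j\in\N$ and $k\in\Z$, let
\[
f_j(\lambda)=\sin^2(\lambda/2)\cos^{2j-2}(\lambda/2),\qquad
\gamma_j(k)=\frac1{2\pi}\int_{-\pi}^{\pi}f_j(\lambda)\cos(k\lambda)\diff\lambda .
\]
For $j\in\N$ and $1\le l\le4^j$, take independent centred stationary Gaussian sequences $(\zeta_t^{j,l})_{t\in\Z}$ with autocovariance function $\gamma_j$. Take also distinct Rademacher functions $\psi_{j,l}$; these are orthonormal in $L^2([0,1])$ and have values $\pm1$. Define
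\begin{equation}\label{eq:example}
X_{t,T}=X_t^{(w)}=X_t=\sum_{j=1}^\infty2^{-j}\sum_{l=1}^{4^j}\zeta_t^{j,l}\,\psi_{j,l}.
\end{equation}

\begin{proposition}\label{prop:example}
The series \eqref{eq:example} satisfies Condition~\ref{cond:A} if \textup{(iv)} is restricted to $h_1,h_2\ge0$, and also if the bound in \textup{(iv)} may depend on $h_1,h_2\in\Z$. In particular, it satisfies \textup{(C1)} and \textup{(C2)}. Nevertheless, the first coordinate $\tilde B_T$ of $\Bb_T$ has no weak limit in $L^2([0,1]^2)$.
\end{proposition}

The corresponding step of the original argument is in the proof of Lemma~C.8 of \citet{BDH}. There, the trace of the limiting covariance is computed by evaluating \eqref{eq:r} on the diagonal. The diagonal is a null set, and (C3) is what justifies the step. A failure of the central limit theorem in Hilbert spaces under different hypotheses is exhibited by \citet{GirVol14}.

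\section{Proofs}\label{sec:proofs}

Constants $C$ do not depend on $T$, $w$ or any time index.

\subsection{Proofs for Section~\ref{subsec:bdh}}\label{subsec:proofbdh}

Since $\|f\otimes g-f'\otimes g'\|\le\|f-f'\|\|g\|+\|f'\|\|g-g'\|$, Assumptions (A1), (A2) and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:approx}
\ms{\xi_{t,T}-\xi_t^{(w)}}\le C\big(|t/T-w|+1/T\big),\qquad 1\le t\le T-H.
\end{equation}
By (A2), all $\ms{\xi_{t,T}}$ and $\ms{\xi_t^{(w)}}$ are at most $C$.

\begin{proof}[Proof of Proposition~\ref{prop:deg} and Theorem~\ref{theo:bdh}]
Let $1\le s<t\le T$. Suppress the index $T$ and put $\mu_s=\ex X_s$ and $M_{st}=\ex[X_s\otimes X_t]$. We start from the identity
\[
\langle X_s\otimes X_s,X_t\otimes X_t\rangle=\langle X_s,X_t\rangle^2=\langle X_s\otimes X_t,X_t\otimes X_s\rangle .
\]
Apply (iv) at $(t_1,t_2)=(s,t)$, first with $(h_1,h_2)=(0,0)$ and then with $(h_1,h_2)=(t-s,s-t)$. It follows that both $\langle M_{ss},M_{tt}\rangle$ and $\langle M_{st},M_{ts}\rangle$ are within $\eta_2(t-s)$ of $\ex\langle X_s,X_t\rangle^2$. By (iii), $\|M_{ts}\|=\|M_{st}\|\le\|\mu_s\|\|\mu_t\|+\eta_2(t-s)$. Hence
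\[
\langle M_{ss},M_{tt}\rangle\le\big\{\|\mu_s\|\|\mu_t\|+\eta_2(t-s)\big\}^2+2\eta_2(t-s).
\]
Let $\mu$ and $\kappa$ be the mean and the covariance kernel of $X_0^{(w)}$. Keep $k=t-s$ fixed and let $T\to\infty$ with $s/T\to w$. By \eqref{eq:ls} and (A2), $\mu_s,\mu_t\to\mu$ and $M_{ss},M_{tt}\to\kappa+\mu\otimes\mu$. Letting $k\to\infty$ afterwards, we obtain
\[
\|\mu\|^4\ge\|\kappa+\mu\otimes\mu\|^2=\|\kappa\|^2+2\var\langle X_0^{(w)},\mu\rangle+\|\mu\|^4 .
\]
Thus $\kappa=0$, and $X_0^{(w)}$ is almost surely constant.

Consequently, all $\xi_t^{(w)}$ vanish, and so does every term of \eqref{eq:r}. Taking $w=t/T$ in \eqref{eq:approx} gives $\ms{\xi_{t,T}}\le C/T$ for $t\le T-H$. The last $H$ summands are bounded, so
\[
\ms{\Bb_T}\le T^{-1/2}\sum_{t=1}^T\ms{\xi_{t,T}}\le CT^{-1/2}.
\]
Therefore $\Bb_T$ converges weakly to $0$, the centred Gaussian variable with covariance operator $C_\Bb=0$.
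\end{proof}

\subsection{A product rule for cumulants}

Let $A,B,Z_1,\dots,Z_n$ be real random variables with integrable subproducts, and write $Z=(Z_1,\dots,Z_n)$ and $Z_I=(Z_i)_{i\in I}$. Then
\begin{equation}\label{eq:prod}
\cum(AB,Z)=\cum(A,B,Z)+\sum_{I\subset\{1,\dots,n\}}\cum(A,Z_I)\cum(B,Z_{I^c}).
\end{equation}
To verify this special case of the formula of \citet{LeoShi59}, put $\Pi_s=\prod_i(1+s_iZ_i)$ and $\ex_sA=\ex[A\Pi_s]/\ex\Pi_s$. By \eqref{eq:defcum}, the mixed derivative of $\ex_sA$ in $(s_i)_{i\in I}$ at $s=0$ is $\cum(A,Z_I)$, and that of $\ex_s[AB]-\ex_sA\,\ex_sB$ is $\cum(A,B,Z_I)$. So \eqref{eq:prod} is the Leibniz rule.

Call a real array \emph{linear} if it has the form $(\langle X_{t+h,T},e\rangle)_{t,T}$ with fixed $h\in\N_0$ and $e\in L^2([0,1])$. Call it \emph{quadratic} if it is the termwise product of two linear arrays.

\begin{lemma}\label{lem:cum}
Assume \textup{(A2)} and \textup{(C1)}.
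\begin{enumerate}
\item[(a)] There is a summable $\eta'$ with $\|\ex[\xi_{s,T}\otimes\xi_{t,T}]\|\le\eta'(t-s)$ whenever $1\le s,t\le T$.
\item[(b)] If each of the arrays $A^1,\dots,A^j$ is linear or quadratic, then
\[
\sup_{T,\,t_j}\ \sum_{t_1,\dots,t_{j-1}\in\Z}|\cum(A^1_{t_1,T},\dots,A^j_{t_j,T})|<\infty .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A non-zero block of the kernel is the covariance of a product of one or two variables $X_{s+h,T}(\cdot)$ with a product of one or two variables $X_{t+h',T}(\cdot)$, all time indices lying in $\{1,\dots,T\}$. At most two applications of \eqref{eq:prod} turn it into a finite sum of products of cumulants of order at most four. The factors have disjoint arguments, so their norms multiply. In every product, some factor contains variables from both groups. By (iii), its norm is at most $\eta_j(d)$, where $d$ is an injective function of $t-s$. This bound is summable in $t-s$, and the other factors are bounded by \eqref{eq:sumcum}.

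(b) We use induction on the number of quadratic arrays, for all $j$ at once. As cumulants are symmetric, the assertion allows any one index to be the fixed one. If all arrays are linear, it follows from \eqref{eq:sumcum} and the Cauchy--Schwarz inequality. Otherwise, write the cumulant as $\cum(A_tB_t,Z)$ with $A,B$ linear, and apply \eqref{eq:prod}. The induction hypothesis covers every cumulant on the right. The sum of the terms $|\cum(A_t,B_t,Z)|$ is bounded, since it can only grow when $B$ is given a summation index of its own. For the terms $|\cum(A_t,Z_I)|\,|\cum(B_t,Z_{I^c})|$, we may assume that the fixed index occurs in the first factor. Sum the second factor over the indices of $Z_{I^c}$ with $t$ fixed, and then the first factor over its free indices. Both sums are uniformly bounded.
\end{proof}

\subsection{Proof for Section~\ref{subsec:gen}}

\begin{proof}[Proof of Theorem~\ref{theo:gen}]
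Let $\chi_w=\ind_{[w,1]}\in L^2([0,1])$ and $W_t^{(w)}=\chi_w\otimes\xi_t^{(w)}$. Put $W_{t,T}=\chi_{t/T}\otimes\xi_{t,T}$ for $1\le t\le T$ and $W_{t,T}=0$ otherwise. Then $\Bb_T=T^{-1/2}\sum_tW_{t,T}$.

\emph{Step 1: Second moments.} Let $b(f,g)$ stand for either $f\otimes g$ or $\langle f,g\rangle$. By dominated convergence,
\begin{equation}\label{eq:dct}
\begin{split}
\ex\,b(\Bb_T,\Bb_T)&=\sum_{k\in\Z}\int_0^1\ex\,b\big(W_{\lceil wT\rceil,T},W_{\lceil wT\rceil+k,T}\big)\diff w\\
&\longrightarrow\sum_{k\in\Z}\int_0^1\ex\,b\big(W_0^{(w)},W_k^{(w)}\big)\diff w,
\end{split}
\end{equation}
and the limit converges absolutely. Indeed, the norm of the integrand is at most $\eta'(k)$ or $\eta(k)$, by Lemma~\ref{lem:cum}(a) or (C2), respectively. For fixed $k$ and $w\in(0,1)$, the integrand converges by \eqref{eq:approx}, the identity $\|\chi_v-\chi_w\|^2=|v-w|$ and the stationarity of $(W_t^{(w)})_t$.

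For $b=\otimes$, \eqref{eq:dct} says that the covariance kernel of $\Bb_T$ converges to $r$ in $L^2$. Hence $C_\Bb$ is symmetric and non-negative. The bounds also pass to the limit, giving $\|c_k(w)\|\le\eta'(k)$ and $|\tr c_k(w)|\le\eta(k)$. So $\Sigma(w)=\sum_kc_k(w)$ exists. It is non-negative, being the limit of the covariance kernels $\sum_{|k|<n}(1-|k|/n)c_k(w)$ of $n^{-1/2}\sum_{t=1}^n\xi_t^{(w)}$. For orthonormal bases $(g_i)$ of $L^2([0,1])$ and $(e_j)$ of $L^2(S)$, the theorems of Tonelli and Parseval give
\[
\tr C_\Bb=\sum_{i,j}\int_0^1\langle\chi_w,g_i\rangle^2\langle\Sigma(w)e_j,e_j\rangle\diff w=\int_0^1\|\chi_w\|^2\tr\Sigma(w)\diff w .
\]
By (C3), this is the finite limit in \eqref{eq:dct} for $b=\langle\cdot,\cdot\rangle$. Thus the Gaussian variable $\Bb$ exists, and
\begin{equation}\label{eq:second}
\ex\|\Bb_T\|^2\to\ex\|\Bb\|^2,\qquad\ex\langle\Bb_T,f\rangle^2\to\ex\langle\Bb,f\rangle^2\quad\text{for all }f\in\Hc .
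\end{equation}

\emph{Step 2: Projections.} Choose an orthonormal basis $(\phi_i)$ of $\Hc$ each of whose members has a single non-zero coordinate, of the form $g\otimes e$ or $g\otimes e\otimes e'$ with $g,e,e'\in L^2([0,1])$. Let $P_n$ project onto the span of $\phi_1,\dots,\phi_n$. For $f$ in this span, $\langle\Bb_T,f\rangle$ is a sum of a fixed number of terms
\[
T^{-1/2}\sum_{t=1}^Ta_{t,T}\,(A_{t,T}-\ex A_{t,T}),
\]
with $A$ linear or quadratic and with uniformly bounded deterministic weights $a_{t,T}$. By multilinearity and Lemma~\ref{lem:cum}(b), its cumulant of order $j\ge3$ is $O(T^{1-j/2})$. Its mean is zero and its variance converges by \eqref{eq:second}. All its moments therefore converge to those of the normal variable $\langle\Bb,f\rangle$. The method of moments and the Cram\'er--Wold device yield $P_n\Bb_T\weak P_n\Bb$.

\emph{Step 3: Conclusion.} By \eqref{eq:second} and Pythagoras' theorem, $\ms{\Bb_T-P_n\Bb_T}\to\ms{\Bb-P_n\Bb}$. For a bounded $1$-Lipschitz function $F$ on $\Hc$, Step~2 then gives
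\[
\limsup_{T\to\infty}|\ex F(\Bb_T)-\ex F(\Bb)|\le2\ms{\Bb-P_n\Bb}.
\]
The right-hand side tends to zero as $n\to\infty$, so $\Bb_T\weak\Bb$.
\end{proof}

\subsection{Proof for Section~\ref{sec:example}}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
The function $f_j$ is a trigonometric polynomial of degree $j$ with $0\le f_j\le1$ and $f_j(0)=0$, and $\sum_jf_j(\lambda)=1$ for $0<|\lambda|\le\pi$. Hence
\[
|\gamma_j(k)|\le\ind(|k|\le j),\qquad\sum_k\gamma_j(k)=0,\qquad\sum_j\gamma_j(k)=\ind(k=0).
\]
By the last identity and $\psi_{j,l}^2=1$, the series \eqref{eq:example} converges in mean square, and for almost every $\tau$ the variables $X_t(\tau)$, $t\in\Z$, are i.i.d.\ standard normal. Jensen's inequality gives (A2). By the first two relations, the kernels
\[
\kappa_k=\ex[X_0\otimes X_k]=\sum_{j,l}4^{-j}\gamma_j(k)\,\psi_{j,l}\otimes\psi_{j,l}
\]
satisfy $\|\kappa_k\|^2=\sum_j4^{-j}\gamma_j(k)^2\le4^{1-|k|}$ and $\sum_k\kappa_k=0$ in $L^2([0,1]^2)$.

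Assumptions (A1), (i) and (ii) are trivial. All cumulants of order other than two vanish, so \eqref{eq:sumcum} and (iii) hold with $\eta_2(k)=5\cdot2^{-|k|}$ and $\eta_3=\eta_4=0$. Now consider (iv) with $k=t_2-t_1$. The covariance equals $\ind(k=0)$ if neither $Y_i$ is a product, and it vanishes if exactly one is. If both are products, the Gaussian fourth moment formula shows that it equals
\[
\ind(k=0,\,h_1=h_2)+\kappa_{k+h_2}(\tau_1,\tau_2)\,\kappa_{k-h_1}(\tau_2,\tau_1).
\]
The integral of its modulus is at most $\ind(k=0)+4\cdot2^{-|k+h_2|-|k-h_1|}$. This is at most $\eta_2(k)$ for $h_1,h_2\ge0$, and at most $2^{|h_2|}\eta_2(k)$ for arbitrary lags.

Relation \eqref{eq:dct} was derived without (C3). It shows that the covariance kernel of $\tilde B_T$ converges in $L^2$ to $(u\wedge v)\sum_k\kappa_k=0$. Every projection of $\tilde B_T$ thus tends to zero in probability, and the only possible weak limit is $0$. On the other hand, $\tilde B_T(u,\tau)$ is centred normal with variance $\lfloor uT\rfloor/T$ for almost every $(u,\tau)$. Hence $\ex\|\tilde B_T\|^2\to1/2$ and $\ex\|\tilde B_T\|^4\le3$. By uniform integrability, $\|\tilde B_T\|$ does not tend to zero in probability.
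\end{proof}

\end{document}
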